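# The kernel of the chromatic multisymmetric function by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crew, Haithcock, Reynes and Spirkl proved that the kernel of the chromatic $k$-multisymmetric function is spanned by isomorphism relations and triangle relations. We give a two-step proof: average over relabellings, then interpolate on the Boolean cube. The proof uses no induction, no rewriting procedure and no basis of multisymmetric functions, and it decomposes each kernel element by an explicit formula. It also gives an exact test for the hypothesis of their lifting theorem. Finally, we give a short proof of their main application, Guay-Paquet's reduction from $(3+1)$-free posets to unit interval orders.

## 1. Introduction

Fix a finite set $V=V_1\sqcup\dots\sqcup V_k$, and let $W=S_{V_1}\times\dots\times S_{V_k}$. Let $\Gamma$ be the vector space, over a field of characteristic zero, whose basis is the set of simple graphs on $V$. A *colouring* is any map $\kappa:V\to\mathbb Z_{>0}$. The *chromatic $k$-multisymmetric function* is the linear map on $\Gamma$ given by
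$$
X_k(G)=\sum_{\kappa\text{ proper for }G}x^\kappa,
\qquad
x^\kappa=\prod_{i=1}^k\prod_{v\in V_i}x_{\kappa(v),i}.
$$
For $k=1$ this is Stanley's chromatic symmetric function $X$ [10].

An *isomorphism relation* is an element $G-\sigma G$ with $\sigma\in W$. A *triangle relation* [4, 7] is an element
$$
G-(G\cup\{uv\})-(G\cup\{uw\})+(G\cup\{uv,uw\}),
$$
where $u,v,w$ are distinct, $vw$ is an edge of $G$, and $uv,uw$ are not.

**Theorem 1** ([2, Theorem 15]). *The kernel of $X_k$ is spanned by the isomorphism relations and the triangle relations.*

### Previous proofs

Penaguiao [8, Theorems 1 and 2] proved the case $k=1$ and its analogue in noncommuting variables. Crew, Haithcock, Reynes and Spirkl [2] adapted his argument to all $k$. This is the simplest proof I know of in the literature. It has two halves.

1. Triangle relations are applied repeatedly until only complete multipartite graphs remain. An extremal choice at each stage ensures termination.
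2. The functions of the complete multipartite graphs are shown to be linearly independent. One expands them in the monomial multisymmetric basis and orders the vector partitions so that the transition matrix is triangular.

The paper [2] then deduces a lifting theorem and uses it to reprove Guay-Paquet's reduction [4]. Guay-Paquet's own proof rests on the structure theorem for $(3+1)$-free posets in [5] and on a dual-basis computation. The proof in [2] avoids the structure theorem, but it imports the dual-basis computation and needs a separate termination lemma.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which needs neither half of the earlier argument. We write graphs as squarefree monomials and use the interpolation basis of the Boolean cube. Each basis element either has a triangle relation as a factor or is detected by a single coefficient of $X_k$.

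Section 3 recovers the lifting theorem of [2] and characterizes the "sufficient sets" in its hypothesis.

Section 4 proves Guay-Paquet's reduction from scratch. A direct count replaces the dual bases, and an extreme-point argument replaces the termination lemma.

None of the proofs relies on a result from the cited papers. The interpolation formula is classical: it is Möbius inversion on a Boolean lattice, in the idempotent form used by Solomon [9]. Describing functions on a set of $0/1$ points by local relations is in the spirit of Varchenko and Gelfand [11]. The numbers $L(\kappa)$ below appear in Crew and Spirkl's criterion for modular relations [3, Section 3].

## 2. Proof of the kernel theorem

Take a variable $z_{uv}=z_{vu}$ for each pair of distinct vertices, and identify a graph with the product of the variables of its edges. Then $\Gamma$ is the space of multilinear polynomials in these variables. A triangle relation is
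$$
z_{vw}(1-z_{uv})(1-z_{uw}) \tag{1}
$$
times a squarefree monomial in the remaining variables.

A colouring $\kappa$ defines a point of the cube $\{0,1\}^{\binom V2}$: put $z_{uv}=0$ if $\kappa(u)=\kappa(v)$, and $z_{uv}=1$ otherwise. Write $L(\kappa)$ for the value of $L\in\Gamma$ at this point. For a graph $G$, the value $G(\kappa)$ is $1$ if $\kappa$ is proper and $0$ if not. Hence
$$
X_k(L)=\sum_\kappa L(\kappa)\,x^\kappa. \tag{2}
$$
Also, $(\sigma L)(\kappa)=L(\kappa\sigma)$ for $\sigma\in W$.

**Proof of Theorem 1.** Relabelling within the parts preserves $X_k$, and (1) vanishes at every colouring. So both kinds of relation lie in the kernel. Conversely, suppose $X_k(L)=0$.

*Step 1: average.* Modulo isomorphism relations, $L$ equals its average over $W$. So we may assume that $L$ is $W$-invariant. Two colourings have the same monomial exactly when they use each colour equally often on each $V_i$, that is, when they differ by an element of $W$. By (2), the coefficient of $x^\kappa$ in $X_k(L)$ is therefore a positive integer times $L(\kappa)$. Thus $L(\kappa)=0$ for every $\kappa$.

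*Step 2: interpolate.* Every multilinear polynomial satisfies
$$
L=\sum_{p\in\{0,1\}^{\binom V2}}L(p)\,\delta_p,
\qquad
\delta_p=\prod_{e:\,p_e=1}z_e\prod_{e:\,p_e=0}(1-z_e). \tag{3}
$$
Indeed, for a single graph $G$ the sum is $\prod_{e\in G}z_e\prod_{e\notin G}\bigl(z_e+(1-z_e)\bigr)=G$.

If $L(p)\ne0$, then $p$ does not come from a colouring. So the reflexive symmetric relation "$u=v$ or $p_{uv}=0$" is not transitive, since otherwise we could colour by its classes. Hence $p_{uv}=p_{uw}=0$ and $p_{vw}=1$ for some distinct $u,v,w$. Then $\delta_p$ has (1) as a factor, and expanding its other factors writes it as a signed sum of triangle relations. ∎

The proof is explicit. If $X_k(L)=0$ and $\bar L=|W|^{-1}\sum_{\sigma\in W}\sigma L$, then
$$
L=\frac1{|W|}\sum_{\sigma\in W}(L-\sigma L)\;+\sum_{p\text{ not from a colouring}}\bar L(p)\,\delta_p .
$$
The first sum consists of isomorphism relations, and the second of triangle relations.

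### Comparison with the statement in [2]

There are three differences of convention.

- The space in [2] is the direct sum of our spaces $\Gamma$ over all size vectors $(|V_1|,\dots,|V_k|)$. Different summands map to different multidegrees, so the kernel is the direct sum of their kernels.
- For each ordered triple of parts, [2] uses triangle relations on only one fixed triple of vertices. Some $\sigma\in W$ carries any triangle relation $\tau$ to one of these, and $\tau-\sigma\tau$ is a combination of isomorphism relations. So the total span is the same.
- Adding edges in [2] may create parallel edges. These must be merged, and loops excluded, for the theorem to hold even on two vertices. After merging, the extensions of (1) defined in [2] are triangle relations or zero.

### Integer coefficients

Division by $|W|$ is only a convenience. The group $W$ permutes the $\delta_p$. So by (3) and the factorization in Step 2, an integral $L$ is congruent, modulo integer combinations of relations, to some $\sum_jc_j\delta_{p_j}$, where the $p_j$ represent the $W$-orbits of points that come from colourings. By (2), the series $X_k(\delta_{p_j})$ are nonzero, and no two share a monomial. Thus $X_k(L)=0$ forces every $c_j=0$, and Theorem 1 holds over $\mathbb Z$ as well.

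## 3. Lifting relations

Following [2], call $S\subseteq W$ *sufficient* for $L\in\Gamma$ if $L$ is a combination of triangle relations and relations $G-\sigma G$ with $\sigma\in S$. We allow triangles on all triples of vertices, so every set that is sufficient in the sense of [2] is sufficient here.

For a graph $H$ on $V\sqcup V_{k+1}$, define the *lift* $L\cup H$ by extending the edge union $G\mapsto G\cup H$ linearly.

**Theorem 2.** *Let $S\subseteq W$ generate the subgroup $U$.*

**(a)** *The set $S$ is sufficient for $L$ if and only if*
$$
\sum_{\sigma\in U}L(\kappa\sigma)=0\quad\text{for every colouring }\kappa\text{ of }V. \tag{4}
$$

**(b)** *If $S$ is sufficient for $L$, and each $\sigma\in S$ extends to an automorphism of $H$, then $X_{k+1}(L\cup H)=0$.*

**Proof.** (a) Triangle relations satisfy (4), and so does $G-\tau G$ for $\tau\in U$. Conversely, (4) says that the average of $L$ over $U$ vanishes at every colouring. By Step 2, this average is a combination of triangle relations. It differs from $L$ by a combination of elements $G-\sigma G$ with $\sigma\in U$. Writing $\sigma$ as a product of elements of $S$ expresses each of these as a telescoping sum of permitted relations.

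(b) Each $\sigma\in U$ extends to an automorphism $\hat\sigma$ of $H$, which preserves all $k+1$ parts. Apply (2) and substitute $\kappa\hat\sigma$ for $\kappa$:
$$
X_{k+1}(L\cup H)=\sum_\kappa L(\kappa|_V)\,H(\kappa)\,x^\kappa
=\sum_\kappa L(\kappa|_V\,\sigma)\,H(\kappa)\,x^\kappa .
$$
Now average over $\sigma\in U$ and use (4). ∎

The lifting theorem [2, Theorem 23] is the case of (b) in which the automorphisms fix $V_{k+1}$ pointwise.

By Theorem 1, $W$ is sufficient for every $L\in\ker X_k$. So every such $L$ lifts to $\ker X_{k+1}$ provided that $H|_V$ is $W$-invariant and each new vertex is adjacent to all or none of each $V_i$. This is the result on homogeneous collections [2, Corollary 26]. The invariance of $H|_V$ is assumed in the discussion preceding that corollary and cannot be dropped: take $k=1$, $L=z_{12}-z_{13}$ and $H=z_{12}$.

## 4. Guay-Paquet's reduction

The poset $m+n$ is the disjoint union of chains with $m$ and $n$ elements. A poset is *$(m+n)$-free* if it has no induced copy of $m+n$. Write $\operatorname{inc}(P)$ for the incomparability graph of $P$.

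**Theorem 3** (Guay-Paquet [4]; also [2, Theorem 27]). *If $P$ is a finite $(3+1)$-free poset, then $X(\operatorname{inc}P)$ is a convex combination of functions $X(\operatorname{inc}Q)$ with $Q$ both $(3+1)$-free and $(2+2)$-free.*

This reduces the Stanley–Stembridge conjecture to unit interval orders, for which Hikita [6] proved it.

### 4.1. An averaging identity

The idea of using a random injection is Guay-Paquet's [4, Section 4]. In [2, 4] both cliques are homogeneous with respect to the rest of the graph. The count below needs this only for the larger one. The case $|B|=1$ is [1, Proposition 3.1].

**Lemma 4.** *Let $A,B$ be disjoint cliques of a graph $G$ with $|B|\le|A|$. Suppose each vertex outside $A\cup B$ is adjacent to all or none of $A$. For an injection $f:B\to A$, form $G_f$ by changing only the edges between $A$ and $B$: join $b\in B$ to all of $A$ if $b$ is adjacent to $f(b)$ in $G$, and to none of $A$ otherwise. Then $X(G)$ is the average of $X(G_f)$ over all injections $f$.*

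**Proof.** Fix a proper colouring $\kappa$ of $G-A$ and a set $C$ of $|A|$ colours. Extend $\kappa$ by a uniformly random bijection $A\to C$, and choose $f$ uniformly and independently. All these extensions have the same monomial, and each proper colouring of $G$ or $G_f$ arises from exactly one pair $(\kappa,C)$. So it suffices to show that the extension is equally likely to be proper for $G$ and for $G_f$.

If some vertex outside $A\cup B$ is adjacent to $A$ and has its colour in $C$, both probabilities are zero. Otherwise, let $T=\{b\in B:\kappa(b)\in C\}$. For $b\in T$, let $g(b)$ be the vertex of $A$ that receives the colour $\kappa(b)$. These colours are distinct because $B$ is a clique, so $g$ is a uniformly random injection $T\to A$.

The extension is proper for $G$ exactly when no $b\in T$ is adjacent in $G$ to $g(b)$. It is proper for $G_f$ exactly when no $b\in T$ is adjacent in $G$ to $f(b)$. Since $g$ and $f|_T$ have the same distribution, the probabilities agree. ∎

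### 4.2. Finding the cliques

Write ${\uparrow}a=\{b:b>a\}$ and ${\downarrow}a=\{b:b<a\}$ for the strict up-set and down-set of $a$. The sets $A,B$ below are the two halves of a *tangle* of Guay-Paquet, Morales and Rowland [5]. We prove the few properties that we need.

**Lemma 5.** *Let $P$ be $(3+1)$-free and contain an induced $2+2$. After possibly reversing the order, there are disjoint antichains $A,B$ with $|B|\le|A|$ such that:*

1. *the elements of $A$ have a common down-set, and those of $B$ have a common up-set;*
2. *$B$ is the set of elements lying above some, but not all, elements of $A$;*
3. *there are $a,a'\in A$ and $b,b'\in B$ with $a<b$, $a'<b'$, $a\not<b'$ and $a'\not<b$.*

**Proof.** Join two elements in the *up-graph* if neither of their up-sets contains the other. Define the *down-graph* dually.

Neighbours $a,a'$ in the up-graph have equal down-sets. To see this, take $b\in{\uparrow}a\setminus{\uparrow}a'$. Any $w\in{\downarrow}a\setminus{\downarrow}a'$ would give a chain $w<a<b$ forming a $3+1$ with $a'$. Hence ${\downarrow}a\subseteq{\downarrow}a'$, and equality follows by symmetry. So a connected set in the up-graph has a common down-set, and in particular is an antichain. The dual statement holds for the down-graph.

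Choose a largest set $A$ that is connected in either graph. Reversing the order if necessary, assume it is connected in the up-graph. A $2+2$ supplies an edge, so $|A|\ge2$. Define $B$ by property 2. It is disjoint from the antichain $A$, and any edge $aa'$ in $A$ gives property 3. It remains to show that $B$ is connected in the down-graph, since then $B$ is an antichain with a common up-set, and $|B|\le|A|$.

As $A$ is connected, $B$ is the union of the symmetric differences $B_{aa'}={\uparrow}a\mathbin{\triangle}{\uparrow}a'$ over the edges $aa'$ in $A$. Each $B_{aa'}$ is connected in the down-graph, because its two nonempty halves ${\uparrow}a\setminus{\uparrow}a'$ and ${\uparrow}a'\setminus{\uparrow}a$ are completely joined.

Now take two edges $aa'$ and $aa''$ in $A$. If $B_{aa'}$ and $B_{aa''}$ meet, their union is connected. If they are disjoint, choose $b'\in{\uparrow}a'\setminus{\uparrow}a$ and $b''\in{\uparrow}a''\setminus{\uparrow}a$. Disjointness gives $a''\not<b'$ and $a'\not<b''$. So $b'b''$ is an edge of the down-graph, and the union is again connected. Since $A$ is connected, so is $B$. ∎

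By properties 1 and 2, an element outside $A\cup B$ has the same relation to every element of $A$. So Lemma 4 applies to $G=\operatorname{inc}(P)$.

**Lemma 6.** *For these $A$ and $B$, each $G_f$ is the incomparability graph of a $(3+1)$-free poset.*

**Proof.** By property 2, no element of $B$ is below an element of the antichain $A$. Define $P_f$ by declaring, for $a\in A$ and $b\in B$, that $a<_fb$ exactly when $f(b)<b$, and keeping all other relations of $P$. The relation $<_f$ is asymmetric, and its unrelated pairs are the edges of $G_f$.

Call a set an *obstruction* if it is an induced $3+1$, or a triple $p<_fq<_fr$ with $p\not<_fr$. Suppose that $P_f$ has an obstruction $Z$. Since $P$ has none, $Z$ meets both $A$ and $B$.

Any two unrelated elements of an obstruction differ in their relation to a third element. This never happens for two elements of $A$ in $P_f$. So $Z\cap A$ is a single element $a$. If $Z\cap B=\{b\}$, then replacing $a$ by $f(b)$ gives an obstruction in $P$. Hence $Z$ contains distinct $b,b'\in B$.

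The triple $\{a,b,b'\}$ contains no sequence $p<_fq<_fr$, so $Z$ is a $3+1$. Since $b,b'$ are unrelated, one of them, say $b'$, is its isolated element. The chain consists of $a<_fb$ and some $w\notin A\cup B$, whose relations are those of $P$. There are three positions for $w$.

- If $w<a$, then $w$ is below all of $A$, and so $w<b'$.
- If $a<w<b$, then $w$ is above all of $A$, and so is $b$.
- If $b<w$, then $b'<w$ by property 1.

The first and third cases contradict the isolation of $b'$. The second contradicts $b\in B$. ∎

### 4.3. Proof of Theorem 3

Let $K$ be the real convex hull of the finitely many functions $X(\operatorname{inc}Q)$, where $Q$ ranges over the $(3+1)$-free posets on the given ground set. A polytope is the convex hull of its vertices, and each vertex of $K$ is one of these functions. So it suffices to show that $X(\operatorname{inc}Q)$ is not a vertex when $Q$ contains an induced $2+2$.

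Reversing $Q$ does not change $G=\operatorname{inc}(Q)$. By Lemmas 4–6, $X(G)$ is the average of the points $X(G_f)\in K$. We check that these points are not all equal.

Take $a,a',b,b'$ as in property 3. Choose an injection $f$ with $f(b)=a$ and $f(b')=a'$, and obtain $f'$ by exchanging these two values. Then $G_{f'}$ arises from $G_f$ by adding all edges between $\{b,b'\}$ and $A$, none of which lies in $G_f$. So $X(G_f)-X(G_{f'})$ is a nonempty sum of monomials, and $X(G)$ is not a vertex of $K$. ∎
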